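# Stable vortex solitons with arbitrary winding numbers in Bose-Einstein condensates with radially-periodic spin-orbit coupling

Claude

*Autonomous unpublished manuscript*

We study a repulsive binary Bose-Einstein condensate (BEC) confined solely by a radial lattice of spin-orbit coupling (SOC). Stable solitons were previously found in this system numerically, for winding numbers from $-2$ to $3$. We prove that deep lattices impose no bound on the winding number. An exact factorization of the Hamiltonian gives explicit asymptotic energies of bound states attached to the circles on which the SOC vanishes. In the sinusoidal lattice, small-norm gap solitons of any vorticity are spectrally stable up to any prescribed azimuthal perturbation index, and all remaining growth rates are at most exponentially small in the lattice depth. After an arbitrarily weak uniform SOC is added, there are solitons of any vorticity which are spectrally stable for *all* indices. Finally, an explicit choice of the uniform part makes a vortex with any given winding number the *ground state*, whose nonlinear stability is proved in a finite interval of the chemical potential.

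## 1. Introduction

Two-dimensional (2D) vortex solitons are prone to azimuthal instabilities, especially at large winding numbers. Uniform SOC stabilizes semi-vortices in an attractive binary BEC, but their higher-order counterparts remain unstable [1]. The existence of small semi-vortices was recently proved in Ref. [2].

Stable higher-order vortices have been found numerically in radial potentials combined with SOC [3] or with dipolar repulsion (up to charge 11) [4], and in SOC systems with opposite signs of the two self-interactions (up to charge 6) [5]. Uniform SOC also sustains persistent flows in toroidal traps [6]. Luo *et al.* [7] showed that uniform SOC, a harmonic trap and a gradient magnetic field together can make any vortex the ground state. They solved the linear problem exactly and the nonlinear one numerically.

Inhomogeneous SOC can confine a condensate without any trap [8]. Our starting point is the work of Li, Konotop, Malomed and Kartashov [9], who introduced the radial SOC lattice. In its first finite gap they computed one or two linear bound states for each winding number $S$ considered. Testing azimuthal perturbation indices $|M|\le5$, they found stable gap solitons for $-2\le S\le3$. Linear bound states are also known for radially periodic scalar potentials [10,11].

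Here we extend the stability result of Ref. [9] to every $S$, with proofs. If the periodic SOC has a nonzero mean value, we also obtain stability for every $M$, and nonlinearly stable vortex ground states. Unlike the scheme of Ref. [7], this requires neither a trap nor a magnetic field.

The model is formulated in Section 2, and its linear spectrum is obtained in Section 3. Sections 4 and 5 address spectral and nonlinear stability, respectively. Two technical estimates are proved in the Appendices.

## 2. The model: spinor Gross-Pitaevskii equations and a factorization

The wave function $\Psi=(\psi_+,\psi_-)^T$ obeys

$$i\partial_t\Psi=H\Psi+|\Psi|^2\Psi,\qquad H=\tfrac12[-i\nabla+\alpha(r)(\sigma_y,-\sigma_x)]^2,\tag{1}$$

$$\alpha(r)=\alpha_0[\sin(\Omega r+\theta)-\beta],\qquad |\beta|<1.\tag{2}$$

The model of Ref. [9] has bias $\beta=0$. The overall sign of $\alpha$ is immaterial, being reversed by $\psi_-\to-\psi_-$. We write $\|\cdot\|$ for the $L^2$ norm, $\mathcal H^m$ for the Sobolev spaces, and $h[\Psi]=\langle\Psi,H\Psi\rangle$. The operator $H$ is self-adjoint on $\mathcal H^2$. Equation (1) conserves the norm $N=\|\Psi\|^2$ and the energy $h[\Psi]+\frac12\int|\Psi|^4d\mathbf r$.

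Stationary states are $\Psi=e^{-i\mu t}U$, with

$$U=\big(u_+(r)e^{i(S-1)\phi},\,u_-(r)e^{iS\phi}\big)^T,\qquad j=S-\tfrac12 .\tag{3}$$

We call the space of spinors (3) *sector $j$*. Let $\tau=i\sigma_y$, so that $\tau^2=-1$, $\tau\sigma_x=\sigma_z$ and $\tau\sigma_z=-\sigma_x$. In terms of $v=\sqrt{2\pi r}\,(u_+,u_-)^T$, the restriction of $H$ to sector $j$ is

$$H_j=-\frac12(\partial_r+\alpha\tau)^2+\frac{\alpha^2}{2}+\frac{j^2-j\sigma_z}{2r^2}-\frac{j\alpha}{r}\sigma_x .\tag{4}$$

A local spin rotation removes $\alpha\tau$. Hence the essential spectrum of each $H_j$ consists of the Bloch bands of $-\frac12\partial_r^2+\frac12\alpha^2$. Time reversal, $T\Psi=\tau\Psi^*$, commutes with $H$ and exchanges sectors $\pm j$. It satisfies $(T\Psi)^\dagger\Psi=0$ pointwise.

With $D=-i(\sigma_y\partial_x-\sigma_x\partial_y)$ one has $D^2=-\nabla^2$ and

$$2H=(D+\alpha)^2+\alpha^2,\qquad 4H=-\nabla^2+(D+2\alpha)^2.\tag{5}$$

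Thus $H\ge\alpha^2/2$ and $H\ge-\nabla^2/4$.

Our main tool is the following identity, valid for $s=\pm1$ and any real constant $\kappa$:

$$H_j=\tfrac12Q^\dagger Q+V+W,\qquad Q=\partial_r+\alpha\tau+s\alpha+\kappa-\frac{j}{2r}\Gamma,\qquad \Gamma=\sigma_z+s\sigma_x,\tag{6}$$

$$V=\frac s2\alpha'-s\kappa\alpha-\frac{\kappa^2}{2},\qquad W=\frac{j^2}{4r^2}-\frac{j}{4r^2}(\sigma_z-s\sigma_x)+\frac{\kappa j}{2r}\Gamma .\tag{7}$$

To verify it, write $Q=\partial_r+\alpha\tau+G$. Then $Q^\dagger Q=-(\partial_r+\alpha\tau)^2+G^2-G'-\alpha[\tau,G]$. It remains to insert $\Gamma^2=2$ and $[\tau,\Gamma]=2(s\sigma_z-\sigma_x)$.

## 3. Bound states in the linear system with a deep radial SOC lattice

We fix $\Omega,\theta,\beta$ and let $\alpha_0\to\infty$; the symbol $o(1)$ refers to this limit. Since $H\ge\alpha^2/2$, low-energy states concentrate where $\alpha$ vanishes. Let $R_1<R_2<\dots$ be the positive zeros of $\alpha$, and put

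$$b=\alpha_0\Omega\sqrt{1-\beta^2},\qquad \gamma=\frac{\Omega|\beta|}{\sqrt{1-\beta^2}},\qquad E_0=\frac b2-\frac{\Omega^2}{8}-\frac{\gamma^2}{4}.$$

Each circle $r=R_n$ contributes two *levels* to sector $j$:

$$e^\pm_{j,n}=\frac{j^2\pm2^{1/4}|j|\sqrt{1+\gamma^2R_n^2}}{4R_n^2}.\tag{8}$$

Together with their limit point $0$, the levels of sector $j$ form a compact set $\Lambda_j$.

**Theorem 1.** *(a) For fixed $j$ and $K$, the spectrum of $H_j-E_0$ below $K$ lies within $o(1)$ of $\Lambda_j$. In a small fixed neighborhood of any nonzero $e\in\Lambda_j$, it consists of as many eigenvalues, counted with multiplicity, as there are levels equal to $e$. The eigenfunctions concentrate on the respective circles.*

*(b) Uniformly in $j$, $H_j\ge E_0+\min\Lambda_j-o(1)$.*

The proof is given in Appendix A.

For $\beta=0$, the usual Mathieu asymptotics places the lowest Bloch band at $E_0+o(1)$ and the next one near $3b/2$. Positive levels therefore belong to the first finite gap. For each $S$, the number of bound states in this gap grows without limit as the lattice deepens. For $|j|\ge3/2$ all levels are positive. For $|j|=1/2$ the lower ones are negative and give semi-vortices in the semi-infinite gap.

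For general $\beta$, completing the square in Eq. (8) yields

$$e^-_{j,n}=e_\infty+\frac{(|j|-j_n)^2-2^{-3/2}}{4R_n^2},\qquad j_n=2^{-3/4}\sqrt{1+\gamma^2R_n^2},\qquad e_\infty=-2^{-7/2}\gamma^2.\tag{9}$$

Thus each circle prefers an angular momentum $j_n$, which is controlled by the bias. Equation (9) and Theorem 1(b) also give $H\ge E_0-C$, with $C$ independent of $\alpha_0$.

## 4. Families of stable vortex gap solitons with arbitrary winding numbers

Let $E$ be a simple isolated eigenvalue of $H_j$, with normalized eigenfunction $\Phi$. The cubic term preserves spinors (3) with real $u=(u_+,u_-)^T$ and is smooth in $\mathcal H^2\subset L^\infty$. Bifurcation from a simple eigenvalue [12] therefore produces solitons

$$U=\sqrt N\,[\Phi+O(N)],\qquad \mu=E+N\int|\Phi|^4d\mathbf r+O(N^2).\tag{10}$$

As in Ref. [9], we perturb $u$ by $p\,e^{\lambda t+iM\phi}+q^*e^{\lambda^*t-iM\phi}$. With $\omega=i\lambda$, $\rho=|u|^2$ and $B=uu^T$, linearization gives

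$$\begin{aligned}\omega p&=(H_{j+M}-\mu+\rho)p+B(p+q),\\ -\omega q&=(H_{j-M}-\mu+\rho)q+B(p+q).\end{aligned}\tag{11}$$

The soliton is *spectrally stable for index $M$* if the spectrum in $\omega$ is real.

**Theorem 2.** *Let $S$ be any integer.*

*(a) Let $\beta=0$ and let $\theta/\pi$ be rational, which includes both profiles used in Ref. [9]. Fix any $M_0$. For every sufficiently large $\alpha_0$ there is $N_0>0$ such that the solitons with $N<N_0$ bifurcating from either level $e^\pm_{j,1}$ are spectrally stable for all $|M|\le M_0$. For all other $M$,*

$$|\mathrm{Re}\,\lambda|\le Ne^{-c\alpha_0},\tag{12}$$

*where $c>0$ is independent of $M$, $N$ and $\alpha_0$.*

*(b) Let $0<|\beta|\le1/5$, and let $\theta$ avoid a certain countable set, independent of $S$. Then sector $j$ has a level $e^-_{j,n}<e_\infty$. For every sufficiently large $\alpha_0$ there is $N_0>0$ such that the solitons with $N<N_0$ bifurcating from it are spectrally stable for every $M$.*

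In particular, one sufficiently deep lattice serves any finite set of winding numbers simultaneously.

The proof starts from the familiar fact that small-amplitude modes lose stability only through resonances of opposite Krein signatures, cf. Refs. [13,14]. We then show that the spectrum (8) excludes these resonances.

*Step 1: instability requires a resonance.* Since $\rho$ and $B$ vanish at infinity, they are relatively compact perturbations, and any nonreal spectrum consists of eigenvalues. Taking scalar products of Eqs. (11) with $p$ and $q$ gives

$$\mathrm{Im}\,\omega\,\|p\|^2=\mathrm{Im}\,\omega\,\|q\|^2=\mathrm{Im}\langle p,Bq\rangle .$$

For nonreal $\omega$ we may thus set $\|p\|=\|q\|=1$. Then

$$|\mathrm{Re}\,\lambda|\le\int\rho|p||q|\,d\mathbf r,\tag{13}$$

$$\|(H_{j+M}-\mu-\omega)p\|\le3\max\rho,\qquad \|(H_{j-M}-\mu+\omega)q\|\le3\max\rho.\tag{14}$$

By self-adjointness, the spectra of $H_{j+M}$ and $H_{j-M}$ contain points $E'=\mu+\omega+O(N)$ and $E''=\mu-\omega+O(N)$. Hence

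$$E'+E''=2E+O(N),\tag{15}$$

uniformly in $M$. Since $H\ge E_0-C$, both points lie below $E_0+K$, with $K$ independent of $M$ and $\alpha_0$.

*Step 2: stability at fixed $M$.* Call a level $e$ of sector $j$ *nonresonant* if the equation

$$e'+e''=2e,\qquad e'\in\Lambda_{j+M},\quad e''\in\Lambda_{j-M},\tag{16}$$

has only the trivial solution, in which $M=0$ and $e',e''$ have the same circle and sign as $e$. Such a level is nonzero and simple, so it generates a family (10).

Let $e$ be nonresonant and fix $M\neq0$. By compactness, $2e$ has positive distance from $\Lambda_{j+M}+\Lambda_{j-M}$. Theorem 1(a) then rules out Eq. (15) for large $\alpha_0$ and small $N$.

For $M=0$, the same argument forces $E'=E''=E$, so a nonreal $\omega$ must be $O(N)$. At $N=0$, the point $\omega=0$ is an isolated double eigenvalue of Eq. (11). The total algebraic multiplicity near it therefore remains two for small $N$. It is exhausted by the zero mode $(u,-u)$ and its generalized eigenvector $(\partial_\mu u,\partial_\mu u)$. Hence no nonreal eigenvalue exists.

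*Step 3: an arithmetic property.* Put $g^\pm(j)=j^2\pm2^{1/4}|j|$. Suppose that, for rational $t_1,t_2\in[0,1]$ and signs $\nu,\nu_1,\nu_2$,

$$t_1g^{\nu_1}(j+M)+t_2g^{\nu_2}(j-M)=2g^\nu(j).\tag{17}$$

Let $m_1=|j+M|$ and $m_2=|j-M|$. Because $2^{1/4}$ is irrational, Eq. (17) splits into

$$t_1m_1^2+t_2m_2^2=2j^2,\qquad \nu_1t_1m_1+\nu_2t_2m_2=2\nu|j|.$$

The Cauchy-Schwarz inequality gives

$$4j^2\le(t_1m_1+t_2m_2)^2\le2(t_1+t_2)j^2\le4j^2 .$$

Equality holds throughout, so $t_1=t_2=1$, $m_1=m_2$ and $\nu_1=\nu_2=\nu$. As $j$ is a half-integer, it is nonzero, and therefore $M=0$.

*Step 4: proof of (a).* For $\beta=0$ and rational $\theta/\pi$, all ratios $R_1^2/R_n^2$ are rational. Equation (16) with $e=e^\nu_{j,1}$, multiplied by $4R_1^2$, has the form (17). The limit point $0$ corresponds to $t_i=0$. Hence $e^\pm_{j,1}$ are nonresonant, and Step 2 applies to any finite set of indices $M$. Bound (12) is proved in Appendix B.

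*Step 5: proof of (b).* Label all real zeros of $\alpha$ as $z_l-\theta/\Omega$, with distinct $z_l$ independent of $\theta$. Each expression (8) is then a real-analytic function of $\theta\in\mathbb R$, except for a double pole at $\theta=\Omega z_l$. The leading coefficient at the pole is $\Omega^2g^\pm(j)/4\ne0$.

There are countably many relations (16). Each either has countably many roots $\theta$ or holds identically. In an identity the poles must cancel, so each of $e',e''$ either belongs to the same circle as $e$ or is the limit point $0$. The pole coefficients then satisfy Eq. (17) with $t_i\in\{0,1\}$, and the relation is trivial. Thus, outside a countable set of $\theta$, all levels are nonresonant.

Next, $R_1$ and all spacings $R_{n+1}-R_n$ are at most $2\pi/\Omega$, and $0<2\pi\gamma/\Omega<1.3$. The sequence $2^{3/4}j_n$ therefore starts below $1.65$ and increases to infinity by steps smaller than $1.3$. Since $2^{3/4}|j|>0.84$, some $n$ satisfies $\big||j|-j_n\big|<2^{-3/4}$. By Eq. (9), $e=e^-_{j,n}<e_\infty$.

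Choose $\bar e$ between $e$ and $e_\infty$. By Eq. (9), a level $e^-_{j',n'}<\bar e$ must have bounded $R_{n'}$ and $\big||j'|-j_{n'}\big|<1$. Only finitely many sectors contain such levels. Theorem 1(b) then gives $H_{j\pm M}\ge E_0+\bar e-o(1)$ for all $M$ outside a fixed finite set, which excludes Eq. (15). Step 2 covers that finite set. ∎

## 5. Vortex ground states and their nonlinear stability

Equation (9) suggests tuning the innermost circle so that $j_1=|j|$. For $S\ne0,1$, this is achieved by

$$\theta=0,\qquad \beta=\sin\vartheta,\qquad \vartheta\tan\vartheta=\sqrt{2^{3/2}(S-\tfrac12)^2-1},\qquad 0<\vartheta<\frac\pi2 .\tag{18}$$

Here $R_1=\vartheta/\Omega$, $R_2=(\pi-\vartheta)/\Omega$ and $\gamma=\Omega\tan\vartheta$. For example, $S=2$ requires $\beta\approx0.90$. For $S=0,1$ we take the unbiased lattice, with any $\theta$.

**Theorem 3.** *Let $S$ be any integer, choose the lattice as above, and let $\alpha_0$ be sufficiently large. The bottom $E_*$ of the spectrum of $H$ is a double eigenvalue, belonging to sectors $\pm j$. For every $\mu$ with*

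$$0<\mu-E_*\le\tfrac1{12}\big(R_1^{-2}-R_2^{-2}\big)\tag{19}$$

*there is a soliton $U$ with winding number $S$ and density $\rho=|U|^2$ which has the following properties.*

*(a) It is spectrally stable for every $M$. The global minimizers of the energy at its norm are exactly $a_1U+a_2TU$, with $|a_1|^2+|a_2|^2=1$.*

*(b) If $\Psi(0)\in\mathcal H^2$ and $\|\Psi(0)-U\|_{\mathcal H^1}\le\delta\le1$, then $\Psi(t)=a_1(t)U+a_2(t)TU+w(t)$, where for all $t$*

$$\|w\|_{\mathcal H^1}+\big\||\Psi|^2-\rho\big\|+\big||a_1|^2+|a_2|^2-1\big|\le C\delta,\qquad |a_2|\le C(\delta+\delta^2|t|).\tag{20}$$

*The constant $C$ depends only on the lattice and on $\mu$.*

The degeneracy in (a) is analogous to that between semi-vortices and mixed modes at equal interaction strengths [1]. All these minimizers have the same density and the same $|j|$. By Eq. (20), the solution stays near them forever, and an appreciable admixture of the reversed vortex needs a time of order $\delta^{-2}$ at least. If the perturbation contains only even $M$, then $a_2\equiv0$ by symmetry, since $2j$ is odd.

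*Proof.* Under condition (18), Eq. (9) gives $e^-_{j,1}=e_\infty-2^{-7/2}R_1^{-2}$. Lower-branch levels on the first circle with $|j'|\ne|j|$ exceed this value by at least $1/(4R_1^2)$. All remaining levels, and $0$, are at least $e_\infty-2^{-7/2}R_2^{-2}$. The separation is thus at least $2^{-7/2}(R_1^{-2}-R_2^{-2})$.

For $\beta=0$ and $|j|=1/2$, Eq. (8) gives the separation $\frac1{16}(2^{5/4}-1)(R_1^{-2}-R_2^{-2})$. Both numerical factors exceed $1/12$. By Theorem 1, $H$ has a ground-state doublet $\Phi,T\Phi$. On its orthogonal complement $H\ge E_{**}$, where $E_{**}>\mu$ throughout interval (19).

Minimize $F[\Psi]=h[\Psi]-\mu\|\Psi\|^2+\frac12\int|\Psi|^4$ in sector $j$. The form $h-\mu\|\cdot\|^2$ is the sum of an $\mathcal H^1$-coercive form and a negative multiple of $|\langle\Phi,\Psi\rangle|^2$. Approximating $\Phi$ by a smooth function of compact support gives $|\langle\Phi,\Psi\rangle|\le\varepsilon\|\Psi\|+C_\varepsilon\|\Psi\|_{L^4}$ for any $\varepsilon>0$. Hence $F$ is coercive and weakly lower semicontinuous. It is negative on small multiples of $\Phi$, so it has a minimizer $U\ne0$. This minimizer belongs to $\mathcal H^2$ and solves

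$$LU=0,\qquad L=H+\rho-\mu .$$

Since $L\ge H-\mu$, the spectral subspace of $L$ below $E_{**}-\mu$ has dimension at most two. It contains the zero modes $U$ and $TU$. Therefore $L\ge0$ on the whole space, and $L\ge E_{**}-\mu$ on the complement of these two modes. The zero mode is simple in sector $j$, so $u$ can be chosen real.

Completing the square, as is customary for Gross-Pitaevskii minimizers, we find for arbitrary $\Psi$

$$F[\Psi]-F[U]=\langle\Psi,L\Psi\rangle+\tfrac12\big\||\Psi|^2-\rho\big\|^2.\tag{21}$$

As $|a_1U+a_2TU|^2=(|a_1|^2+|a_2|^2)\rho$, this identifies the minimizers.

For nonreal $\omega$, Eq. (11) and $\|p\|=\|q\|$ would give

$$\langle p,Lp\rangle+\langle q,Lq\rangle+\|u^T(p+q)\|^2=0,$$

where $L$ acts in sectors $j\pm M$. All three terms must vanish, and Eq. (11) then yields $\omega=0$, a contradiction. This proves (a).

The energy bounds the $\mathcal H^1$ norm, so $\mathcal H^2$ solutions are global by the argument of Brezis and Gallouet [15]. Take $w$ orthogonal to $U$ and $TU$. Expression (21) is conserved and is initially $O(\delta^2)$. The gap of $L$, the bound $H\ge-\nabla^2/4$ and conservation of the norm give the first inequality in Eq. (20).

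Finally, write Eq. (1) as $i\partial_t\Psi=(L+\mu+f)\Psi$, with real $f=|\Psi|^2-\rho$. Projecting onto $TU$ and using $(TU)^\dagger U=0$, we obtain

$$i\|U\|^2\dot a_2=\Big(\mu\|U\|^2+\int f\rho\,d\mathbf r\Big)a_2+\langle TU,fw\rangle .$$

The coefficient of $a_2$ is real. The last term is bounded by $\max|U|\,\|f\|\,\|w\|\le C\delta^2$. Integration gives the second inequality. ∎

## 6. Conclusion

We have shown that deep radial SOC lattices support stable solitons with arbitrary winding numbers. In the sinusoidal lattice, the explicit spectrum (8) excludes the resonances which could destabilize a small-norm vortex at any fixed azimuthal index. A weak bias gives vortices which are stable for all indices at once. A tuned bias makes any prescribed vortex a nonlinearly stable ground state.

The results are asymptotic in the lattice depth. We have not computed the required depths, and make no claim about the value $\alpha_0=3$ used in Ref. [9]. For the unbiased lattice and $|j|\ge3/2$, we have not excluded exponentially weak instabilities at very large $|M|$. It would be useful to settle this point and to continue the families numerically to moderate depths.

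## Appendix A: Proof of Theorem 1

We combine identity (6) with the standard localization method for semiclassical wells [16]. Constants $C,c>0$ do not depend on $\alpha_0$, $n$ or $j$.

*Localization.* Let $\eta=b^{-1/5}$, and define cell $n$ by $|x|<\eta$, where $x=r-R_n$. Choose a smooth radial partition $\chi_*^2+\sum_{n\ge0}\chi_n^2=1$, with derivatives bounded by $C/\eta$. For $n\ge1$, $\chi_n$ is supported in cell $n$ and equals $1$ for $|x|\le\eta/2$. If $\alpha(0)=0$, $\chi_0$ is a similar cutoff in the disk $r<\eta$. Otherwise $\chi_0=0$.

On the supports of $\chi_*$ and of all the derivatives, $|\alpha|\ge cb\eta$. The localization formula

$$h[v]=\sum_\chi h[\chi v]-\tfrac12\sum_\chi\|\chi'v\|^2,$$

together with $H\ge\alpha^2/2$ and $\eta^{-4}b^{-2}=\eta/b$, gives

$$(1+C\eta/b)\,h[v]\ge cb^{8/5}\|\chi_*v\|^2+\sum_{n\ge0}h[\chi_nv].\tag{A1}$$

The prefactor changes lower bounds of size $O(b)$ only by $o(1)$.

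*The central disk.* Suppose $\alpha(0)=0$, and let $\Psi$ in any sector be supported in $r<\eta$. There $|\alpha|\ge(1-C\eta)br$. Label the components $\psi_0,\psi_1$ so that $\psi_1$ has nonzero winding. Put $X_i=\|\nabla\psi_i\|$ and $Y_i=\|\alpha\psi_i\|$.

The 2D oscillator inequality for winding $\ell$ reads $\|\nabla\psi\|\,\|r\psi\|\ge(|\ell|+1)\|\psi\|^2$. It gives $X_0Y_0+X_1Y_1/2\ge(1-C\eta)b\|\Psi\|^2$. As $D$ is off-diagonal, Eq. (5) implies

$$2h[\Psi]\ge(X_0-Y_1)^2+(X_1-Y_0)^2+Y_0^2+Y_1^2\ge t\,(X_0Y_0+X_1Y_1/2),\qquad t=1.05 .$$

To check the last step, minimize the difference over $X_0,X_1$. The result is

$$(1-t^2/4)Y_0^2+(1-t^2/16)Y_1^2-\tfrac32tY_0Y_1,$$

which is positive definite at $t=1.05$. Therefore, for large $b$,

$$h[\chi_0v]\ge0.52\,b\,\|\chi_0v\|^2.\tag{A2}$$

*A single cell.* In Eq. (6), take $s=\mathrm{sgn}\,\alpha'(R_n)$ and $\kappa=\alpha''(R_n)/[2\alpha'(R_n)]$, so that $2|\kappa|=\gamma$. Then $s\alpha=b[x+\kappa x^2-\Omega^2x^3/6+O(x^4)]$. The term linear in $x$ cancels in $V$:

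$$V=\frac b2-\frac{\gamma^2}{8}-\frac{\Omega^2+\gamma^2}{4}\,bx^2\,[1+O(x)].\tag{A3}$$

Let $k=|j|/R_n$. In the cell, $W\ge k^2/8-C$ and $bx^2\le C\alpha^2/b$. Hence any $v$ supported there satisfies

$$(1+C/b)\,h[v]\ge\tfrac12\|Qv\|^2+\big(b/2+k^2/8-C\big)\|v\|^2.\tag{A4}$$

Now let $k\le k_0$, with $k_0$ fixed; the constants below may depend on $k_0$. Put $\Theta=\int_{R_n}^r\alpha\,dr$. Factoring out $e^{-s\Theta}e^{-\Theta\tau}$ reduces $Qv=0$ to a system with bounded coefficients. The fundamental matrix normalized at $R_n$ is therefore

$$\mathcal U=e^{-s\Theta}e^{-\Theta\tau}[1+O(\eta)],\qquad 2s\Theta=bx^2[1+O(x)].$$

Let $\mathcal V_n$ be the two-dimensional space of functions $\varphi=\tilde\chi\,\mathcal Ua$, with $a\in\mathbb C^2$. Here $\tilde\chi$ is a smooth cutoff supported in $|x|<\eta/2$ and equal to $1$ for $|x|<\eta/4$. Since $b\eta^2=b^{3/5}$, all cutoff errors are smaller than any power of $1/b$. By Eqs. (6) and (A3),

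$$\|(H_j-E_0)\varphi\|\le C\|\varphi\|.\tag{A5}$$

In the variable $y=\sqrt b\,x$, expectation values in $\mathcal V_n$ converge, uniformly in $n$ and $k\le k_0$, to averages with the weight $\pi^{-1/2}e^{-y^2}$. The average of $V$ is $E_0+o(1)$.

The traceless part $W_0$ of $W(R_n)$ has eigenvalues $\pm\sqrt2\,|j|\sqrt{1+\gamma^2R_n^2}/(4R_n^2)$. It anticommutes with $\tau$, so $e^{\Theta\tau}W_0e^{-\Theta\tau}=e^{2\Theta\tau}W_0$. Moreover,

$$\pi^{-1/2}\int e^{-y^2}e^{sy^2\tau}dy=(1-s\tau)^{-1/2}=2^{-1/4}e^{s\pi\tau/8}.$$

Averaging thus rotates $W_0$ and multiplies it by $2^{-1/4}$. Adding the scalar part $j^2/(4R_n^2)$, we find that the compression of $H_j-E_0$ to $\mathcal V_n$ has eigenvalues

$$e^\pm_{j,n}+o(1).\tag{A6}$$

For the complement of $\mathcal V_n$ we use the Brascamp-Lieb inequality [17]. If $\mathcal G''\ge m>0$ on an interval, it states that

$$\int|a'|^2e^{-\mathcal G}dx\ge m\min_{a_0}\int|a-a_0|^2e^{-\mathcal G}dx,$$

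where $a_0$ ranges over constants. Apply it with $\mathcal G=2s\Theta$ and $v=\mathcal Ua(x)$, for which $Qv=\mathcal Ua'$. This yields $\|Qv\|^2\ge[2-o(1)]\,b\,\mathrm{dist}(v,\ker Q)^2$, with the distance taken in $L^2$ of the cell. If $v\perp\mathcal V_n$, that distance is $[1-o(1)]\|v\|$. Equation (A4) then gives

$$h[v]\ge b\|v\|^2\quad\text{for } v\perp\mathcal V_n\text{ supported in cell }n.\tag{A7}$$

*Part (a).* Take $k_0=|j|/R_1$, and let $P$ project onto $\bigoplus_n\mathcal V_n$. If $Pv=0$, then $\chi_nv\perp\mathcal V_n$, because $\chi_n=1$ on the support of $\tilde\chi$. Equations (A1), (A2) and (A7) give $h[v]\ge0.51\,b\|v\|^2$.

Thus the block of $H_j-E_0$ on $\ker P$ is at least $0.01\,b$. The off-diagonal blocks are $O(1)$, by Eq. (A5) and disjointness of the cells. The remaining block $A$ is the direct sum of the $2\times2$ matrices with eigenvalues (A6). Block inversion gives

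$$(H_j-E_0-z)^{-1}=(A-z)^{-1}P+O(1/b),$$

uniformly for $z$ in compact sets disjoint from $\Lambda_j$. The block form also bounds $H_j-E_0$ from below, so this locates the spectrum. Integration around a nonzero point of $\Lambda_j$ shows that the spectral projections of $H_j-E_0$ and $A$ differ by $O(1/b)$. This gives the multiplicities and the concentration of the eigenfunctions.

*Part (b).* Choose $k_0$ so large that Eq. (A4) gives $h[v]\ge E_0\|v\|^2$ in cells with $k>k_0$. In any other cell, write $v=\varphi+v_\perp$, with $\varphi\in\mathcal V_n$ and $v_\perp\perp\mathcal V_n$. Equations (A5)-(A7) give

$$h[v]-E_0\|v\|^2\ge[e^-_{j,n}-o(1)]\|\varphi\|^2-C\|\varphi\|\|v_\perp\|+\tfrac b2\|v_\perp\|^2\ge[e^-_{j,n}-o(1)]\|v\|^2 .$$

Since $\min\Lambda_j\le0$, inserting these bounds and Eq. (A2) into Eq. (A1) proves (b). ∎

## Appendix B: The bound for large azimuthal indices

We prove Eq. (12) by an Agmon-type estimate [18]. Here $j$ is fixed, constants may depend on it, and $c>0$ may decrease from line to line.

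Put $r_*=(R_1+R_2)/2$ and $d=(R_2-R_1)/8$. For $|r-r_*|\le2d$ we have $|\alpha|\ge c_1b$. Define the weight

$$\xi=\exp\big[\tfrac14c_1b\max(2d-|r-r_*|,0)\big]-1 .$$

Suppose that $\|v\|=1$, $\mathcal E\le b$ and $\|(H-\mathcal E)v\|\le(\max\xi)^{-2}$. Then

$$h[\xi v]-\mathcal E\|\xi v\|^2=\tfrac12\|\xi'v\|^2+\mathrm{Re}\langle\xi^2v,(H-\mathcal E)v\rangle\le\tfrac1{16}c_1^2b^2\big(\|\xi v\|^2+1\big)+1.$$

By Eq. (5), the left side is at least $\frac18\|\nabla(\xi v)\|^2+(\frac14c_1^2b^2-b)\|\xi v\|^2$. Hence $\|\xi v\|_{\mathcal H^1}\le Cb$, and the $\mathcal H^1$ norm of $v$ in the annulus $|r-r_*|<d$ is at most $e^{-cb}$. For a fixed smooth radial cutoff $\zeta$ varying only in this annulus, it follows that

$$\|(H-\mathcal E)\zeta v\|\le e^{-cb}.\tag{B1}$$

First take $v=\Phi$ and $\mathcal E=E$, with $\zeta=0$ for $r\le r_*-d$ and $\zeta=1$ for $r\ge r_*$. In sector $j$, the eigenvalue $E$ is simple and separated from the remaining spectrum by a fixed distance. Equation (B1) therefore gives $\zeta\Phi=a\Phi+O(e^{-cb})$ for some number $a$.

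By Theorem 1, $\Phi$ has almost all its norm where $\zeta=0$. Hence $a=O(e^{-cb})$ and $\|\zeta\Phi\|\le e^{-cb}$. The elliptic estimate $\max|v|\le C(\|Hv\|+b^2\|v\|)$ now yields

$$\max|\Phi|\le Cb^2,\qquad \max_{r\ge r_*}|\Phi|\le e^{-cb}.\tag{B2}$$

Next let $(p,q)$ be an eigenmode with nonreal $\omega$, normalized as in Section 4. Take $v=p$ and $\mathcal E=\mu+\mathrm{Re}\,\omega\le E_0+K+1$. By Eq. (14), the hypothesis leading to Eq. (B1) holds for small $N$, uniformly in $M$.

Choose $\zeta=1$ for $r\le r_*$ and $\zeta=0$ for $r\ge r_*+d$. The support of $\zeta p$ meets no cell other than the first. Equations (A1), (A2) and (A4), with $k=|j+M|/R_1$, give $h[\zeta p]\ge(\mathcal E+1)\|\zeta p\|^2$ for $|M|\ge M_1$, where $M_1$ is independent of $\alpha_0$. Equation (B1) then implies $\|\zeta p\|\le e^{-cb}$.

Splitting the integral (13) at $r_*$, and using Eqs. (10) and (B2), we obtain

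$$|\mathrm{Re}\,\lambda|\le N\big(Cb^4e^{-cb}+e^{-2cb}\big)+O(N^2)$$

for all $|M|\ge M_1$. This gives Eq. (12) for large $\alpha_0$ and small $N$. The finitely many indices $|M|<M_1$ are stable by Step 4 of Section 4. ∎
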